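# Averaging the resolvent: a short proof of the centralizer construction for twisted Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molev and Olshanski proved that the stable centralizer algebra of type $B$, $C$ or $D$ is the tensor product of a polynomial algebra and a twisted Yangian. We give a short proof that uses only the Poincaré–Birkhoff–Witt (PBW) theorem for Lie algebras and Weyl's first fundamental theorem. The symmetry relation of the twisted Yangian says that its generating matrix is fixed by a linear involution. We obtain the embedding by averaging the resolvent of the matrix of Lie algebra generators over this involution.

## 1. Introduction

### 1.1. The theorem

Fix one of the types $B,C,D$ and a number $c\in\mathbb C$. Let $I_n=\{\pm1,\dots,\pm n\}$, with $0$ added in type $B$, and let $N=|I_n|$. In types $B,D$ put $\varepsilon=1$ and $\theta_{ij}=1$. In type $C$ put $\varepsilon=-1$ and $\theta_{ij}=\operatorname{sgn}(ij)$.

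For a matrix $H$ with entries in any algebra, put $(H^t)_{ij}=\theta_{ij}H_{-j,-i}$, $H_1=H\otimes1$ and $H_2=1\otimes H$. Let
$$P=\sum e_{ij}\otimes e_{ji},\qquad Q=\sum\theta_{ij}\,e_{ij}\otimes e_{-i,-j}.$$
Applying $t$ in either factor interchanges $P$ and $Q$. Directly from the definitions,
$$
\begin{gathered}
P^2=1,\qquad PH_1=H_2P,\qquad PQ=QP=\varepsilon Q,\\
QH_1=QH_2^t,\qquad H_1Q=H_2^tQ,\qquad QH_2Q=(\operatorname{tr}H)\,Q .
\end{gathered}\tag{1}
$$
In particular $Q^2=NQ$. Each of $QH_1$ and $H_1Q$ determines $H$.

**Centralizers.** Let $E=(E_{ij})$ be the matrix of generators of $\mathfrak{gl}_N$. The entries of $F=E-E^t$ span the Lie algebra $\mathfrak g_n=\mathfrak o_N$ or $\mathfrak{sp}_N$. Put $U_n=U(\mathfrak g_n)$.

Fix a subset $J=-J$ of some $I_m$, and put $M=|J|$. Write $H_J$ for the $J\times J$ submatrix of $H$. For $n\ge m$, let $\mathcal A_J(n)$ be the centralizer in $U_n$ of the subalgebra $\mathfrak g_n^J$ spanned by the $F_{ij}$ with $i,j\notin J$.

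Let $\mathcal L_n$ be the left ideal of $U_n$ generated by the elements $F_{in}+c\,\delta_{in}$, $i\in I_n$. Reduction modulo $\mathcal L_n$ gives homomorphisms $\pi:\mathcal A_J(n)\to\mathcal A_J(n-1)$; see §2. The *stable centralizer* $\mathcal A_J$ is the filtered algebra of sequences $a_n\in\mathcal A_J(n)$ of bounded degree such that $\pi(a_n)=a_{n-1}$. Such a sequence is determined by any of its tails. The algebra $\mathcal Z=\mathcal A_\varnothing$ of *virtual Laplace operators* is the limit of the centres of the $U_n$. It is a central subalgebra of $\mathcal A_J$.

**The twisted Yangian.** The algebra $\mathcal Y_J=\mathrm Y^\pm(M)$ is generated by the entries of the coefficients of a $J\times J$ matrix $S(u)=1+\sum_{r\ge1}S^{(r)}u^{-r}$. Its defining relations are
$$(u-v-P)\,S_1(u)\,(u+v+Q)\,S_2(v)=S_2(v)\,(u+v+Q)\,S_1(u)\,(u-v-P),\tag{R}$$
$$S^*=S,\qquad\text{where}\quad S^*(u):=\frac{2u\,S^t(-u)+\varepsilon S(-u)}{2u+\varepsilon}.\tag{S}$$
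These are the reflection equation (0.3) and the symmetry relation (0.4) of [MO]. Substituting the formula for $*$ into itself shows that $*$ is a linear involution on matrix series.

**The resolvent.** Put $\kappa=\kappa_n=(N-\varepsilon)/2$ and $h=h_n=\kappa_n+c$, and define
$$G(u)=(u+\kappa-F)^{-1},\qquad X(u)=(u+h)\,G(u)=1+O(u^{-1}).$$

> **Theorem.** The algebra $\mathcal Z$ is a polynomial algebra with one generator in each degree $2,4,6,\dots$. The assignment
> $$S(u)\longmapsto\tfrac12\bigl(X(u)+X^*(u)\bigr)_J\tag{2}$$
> defines an embedding $\mathcal Y_J\to\mathcal A_J$, and multiplication gives an algebra isomorphism
> $$\mathcal Z\otimes\mathcal Y_J\cong\mathcal A_J .$$

For $J=I_m$ this is the decomposition in the Main Theorem of [MO]. In §6 we show that it also holds for the particular embedding of [MO, Theorem 4.17]. We also prove there the remaining clause of the Main Theorem, that $\mathcal Y_J$ is a one-sided coideal subalgebra of the Yangian $\mathrm Y(\mathfrak{gl}_M)$.

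In type $B$, Section 4 of [MO] centralizes $\mathfrak o_{2(n-m)}$, while its table (0.1) lists $\mathfrak o_{2(n-m)+1}$. The theorem covers both. The second is the case $J=I_m\setminus\{0\}$, for which $M=2m$.

### 1.2. Earlier proofs and what is new

The type $A$ theorem is due to Olshanski [O1]. He announced the present theorem in [O2], and Molev and Olshanski proved it in [MO]; see also [M2, Chapter 8]. Molev [M1] gave a second version of the construction, based on a quantum Sylvester theorem for Sklyanin minors. I know of no other approach.

The main difficulty is that $X$ satisfies (R) but not (S). It must be multiplied by a central series which restores (S) and is compatible with the projections $\pi$. In [MO] this series is found through the Sklyanin determinant.

The new ingredient here is formula (2). It satisfies (S) by construction, and it is compatible with $\pi$ because it is linear in $X$. To obtain (R), it is enough to know that $X^*$ is some central multiple of $X$. The table lists this and the other simplifications.

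| Step | In [MO] | Here |
|---|---|---|
| Symmetry relation | Sklyanin determinant and comatrix automorphism | Averaging |
| Stability of the central factor | Harish-Chandra image of the Sklyanin determinant | Automatic |
| Independence of invariants | Test matrices built case by case | Additivity under direct sums |
| Injectivity | Uses the PBW theorem for $\mathcal Y_J$ | That theorem is a consequence |

The following ingredients are known, and we prove them again below.

- Section 2 condenses [MO, 4.2, 4.3 and 4.16].
- The generation part of Lemma 3 and the passage to graded algebras follow [MO, 4.8–4.11 and 4.17].
- Relation (R) for the resolvent follows from [MNO, Propositions 3.11 and 6.5].
- Khoroshkin and Nazarov [KN] use a trace identity of the form (7) to find a central factor restoring (S), in the setting of Howe duality.
- Relations (8) are essentially those of Nazarov's affine version of the Brauer algebra [N].

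The averaging device itself is the one familiar from Hilbert's Theorem 90.

## 2. The resolvent is stable

Put $K=P-Q$. The relations of $\mathfrak{gl}_N$ read $[E_1,E_2]=[P,E_2]$. Transposing in the first factor, and then in the second, gives $[F_1,F_2]=[K,F_2]$. Thus
$$F_1-K\ \text{ commutes with }\ F_2. \tag{3}$$
It therefore commutes with $X_2(u)$. In terms of entries,
$$[F_{ij},X_{kl}]=\delta_{kj}X_{il}-\delta_{il}X_{kj}-\theta_{ij}\delta_{k,-i}X_{-j,l}+\theta_{ij}\delta_{l,-j}X_{k,-i}.\tag{4}$$
Hence the coefficients of $\operatorname{tr}X$ and $\operatorname{tr}G$ are central, and the entries of $X_J$ have coefficients in $\mathcal A_J(n)$.

**The projection.** Order a basis of $\mathfrak g_n$ in four groups:

1. the nonzero $F_{ni}$ with $i\ne n$;
2. a basis of $\mathfrak g_{n-1}$;
3. the element $F_{nn}$;
4. the nonzero $F_{in}$ with $i\ne n$.

Form the PBW monomials, using $F_{nn}+c$ in place of $F_{nn}$. The last two groups span a subalgebra with character $F_{in}\mapsto-c\,\delta_{in}$. So $\mathcal L_n$ is spanned by the monomials that involve one of these two groups.

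The weights of $\operatorname{ad}F_{nn}$ are positive on the first group, zero on the middle two, and negative on the last. A monomial of weight zero therefore lies either in $U_{n-1}$ or in $\mathcal L_n$. Write $\equiv$ for congruence modulo $\mathcal L_n$. Every $a$ commuting with $F_{nn}$ thus satisfies $a\equiv\pi(a)$ for a unique $\pi(a)\in U_{n-1}$, and $\deg\pi(a)\le\deg a$.

Since $\mathfrak g_{n-1}$ normalizes the span of the generators of $\mathcal L_n$, we have $\mathcal L_nU_{n-1}\subset\mathcal L_n$. Hence $ab\equiv a\pi(b)\equiv\pi(a)\pi(b)$, and $\pi$ is a homomorphism. It fixes $U_{n-1}$, so it maps $\mathcal A_J(n)$ into $\mathcal A_J(n-1)$ for $n>m$.

**Lemma 1.** *We have $X_{in}\equiv\delta_{in}$ for all $i\in I_n$. For $i,j\in I_{n-1}$, the map $\pi$ sends $X_{ij}$ to the series $X_{ij}$ of $\mathfrak g_{n-1}$.*

*Proof.* The matrix $X$ is determined by the equation
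$$X\,(u+\kappa-F)=u+h.\tag{5}$$
Since $F_{an}+c\,\delta_{an}\in\mathcal L_n$, the $(i,n)$ entry of (5) gives $(u+h)X_{in}\equiv(u+h)\delta_{in}$. This is the first claim.

Now take the $(i,j)$ entry with $i,j\in I_{n-1}$. Two of its terms involve an index outside $I_{n-1}$. They are
$$X_{i,-n}F_{-n,j}=\pm X_{i,-n}F_{-j,n}\equiv0$$
and, by (4) and the first claim,
$$X_{in}F_{nj}=F_{nj}X_{in}+X_{ij}-\delta_{ij}X_{nn}\equiv X_{ij}-\delta_{ij}.$$
Therefore
$$\sum_{a\in I_{n-1}}X_{ia}\bigl((u+\kappa-1)\delta_{aj}-F_{aj}\bigr)\equiv(u+h-1)\,\delta_{ij}.$$
All factors commute with $F_{nn}$. Applying $\pi$ gives equation (5) for $\mathfrak g_{n-1}$, because $\kappa_{n-1}=\kappa_n-1$. ∎

## 3. Two identities for the resolvent

**Lemma 2.** *The matrix $X$ satisfies* (R). *Moreover $X^*(u)=z(u)X(u)$, where*
$$z(u)=\frac{u-h}{u+h}\cdot\frac{2u-\varepsilon-2u\operatorname{tr}G(-u)}{2u+\varepsilon}\tag{6}$$
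*has central coefficients.*

*Proof.* It suffices to prove (R) for $G$, together with the identity
$$2u\,G^t(-u)+\varepsilon G(-u)=\bigl(2u\operatorname{tr}G(-u)-2u+\varepsilon\bigr)\,G(u).\tag{7}$$
Indeed, multiplying (7) by $(h-u)/(2u+\varepsilon)$ gives $X^*=zX$.

Put
$$A=u+\kappa-F_1,\qquad B=v+\kappa-F_2,\qquad \alpha=u-v,\quad \beta=u+v,\quad \gamma=\beta+N.$$
Then
$$[A+K,\,B]=0,\tag{8a}$$
$$Q(A+K+B)=(A+K+B)Q=\beta Q,\tag{8b}$$
$$AP-PB=PA-BP=\alpha P.\tag{8c}$$
Here (8a) is (3). The other two follow from (1), using $F^t=-F$ and $2\kappa+\varepsilon-N=0$.

*The reflection equation.* By (8c), $A(\alpha+P)=\alpha(A+P)+PB$. By (8b), $Q(A+P)=Q(\gamma-B)$. Setting $C=\alpha Q+\gamma P-\varepsilon Q$, we get
$$(\gamma-Q)\,A\,(\alpha+P)=\alpha\gamma\,(A+K)+CB.$$
The same computation with all products reversed gives
$$(\alpha+P)\,A\,(\gamma-Q)=\alpha\gamma\,(A+K)+BC.$$
By (8a), these imply
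$$B\,(\gamma-Q)\,A\,(\alpha+P)=(\alpha+P)\,A\,(\gamma-Q)\,B.$$
Nonzero polynomials in $u,v$ are central non-zero-divisors, so we may invert them. Now invert both sides, using $(\alpha+P)(\alpha-P)=\alpha^2-1$ and $(\gamma-Q)(\beta+Q)=\beta\gamma$. Since $A^{-1}=G_1(u)$ and $B^{-1}=G_2(v)$, the result is (R) for $G$.

*The identity* (7). Set $v=-u$. Then (8b) says $Q(A+K)=-QB$, so (8a) gives
$$QB^{-1}(A+P-Q)=-Q.$$
Multiply on the right by $A^{-1}$, and use (1) to write each term in the form $QH_1$. Removing $Q$ leaves
$$G^t(-u)+\varepsilon\,G(-u)G(u)-\bigl(\operatorname{tr}G(-u)\bigr)G(u)=-G(u).$$
Since $2u\,G(-u)G(u)=G(-u)-G(u)$, this is (7). ∎

## 4. Stable invariants

Identify $\operatorname{gr}U_n$ with the polynomial functions on the space of $I_n\times I_n$ matrices $x$ satisfying $x^t=-x$. The symbol of $F_{ij}$ is $x_{ij}$, and the adjoint action becomes infinitesimal conjugation.

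By the PBW description in §2, $\pi$ acts on symbols by restriction to the matrices whose rows and columns $\pm n$ vanish. Let $\mathcal P_J$ be the graded algebra whose elements of degree $k$ are the sequences $(f_n)$ of $\mathfrak g_n^J$-invariant homogeneous polynomials of degree $k$ that are compatible with restriction. Taking symbols gives an injective homomorphism
$$\operatorname{gr}\mathcal A_J\hookrightarrow\mathcal P_J .$$

Let $W_r$ be the space of complex $J\times J$ matrices $H$ with $H^t=(-1)^rH$, and fix linear coordinates on it. The function $p_r=(x^r)_J$ takes values in $W_r$.

**Lemma 3.** *The commutative algebra $\mathcal P_J$ is freely generated by the traces $\operatorname{tr}x^{2r}$ and the coordinates of the $p_r$, for $r\ge1$.*

*Proof.* Write $x=\begin{pmatrix}a&b\\ b'&d\end{pmatrix}$ with $a=x_J$. The block $b$ is determined by $b'$. Put
$$q_1=a,\qquad q_r=b\,d^{\,r-2}\,b'\quad(r\ge2),\qquad \tau_r=\operatorname{tr}d^{\,2r}.$$
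Then $q_r$ takes values in $W_r$. By block multiplication, $p_r-q_r$ is a sum of products of the $q_k$ with $k<r$. Likewise $\operatorname{tr}x^{2r}-\tau_r$ is a sum of traces of products of the $q_k$. This change of variables is triangular and independent of $n$. So it suffices to prove the lemma for the $q_r$ and $\tau_r$.

*Generation.* We use the first fundamental theorem [W, Theorems 2.9.A and 6.1.A] in the following form. Let $V$ carry a nondegenerate symmetric or alternating form. A multilinear function of fewer than $\dim V$ vectors, invariant under the Lie algebra of the form, is a linear combination of products of pairings of these vectors.

Let $V$ be the coordinate space with indices outside $J$. Under $\mathfrak g_n^J$, the entries of $a$ are invariant, the columns of $b'$ are vectors in $V$, and $d$ lies in a direct summand of $V\otimes V$.

Let $(f_n)\in\mathcal P_J$ have degree $k$, and suppose $\dim V>2k$. By polarization, $f_n$ is a combination of complete contractions of copies of $d$ and columns of $b'$, with coefficients polynomial in $a$. Each contraction is a product of cycles and paths. Since $d^t=-d$, a cycle equals $\pm\operatorname{tr}d^{\,r}$, which vanishes for odd $r$. A path is, up to sign, an entry of some $b\,d^{\,r}b'$.

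So for large $n$, the function $f_n$ is expressed by a polynomial of weighted degree $k$ in our generators. The polynomials that express it form a nonempty affine subspace of a fixed finite-dimensional space. These subspaces decrease with $n$, so they have a common element.

*Independence.* Fix $D\ge2$. Consider matrices $x$ for which $d$ is diagonal and the rows and columns indexed by $I_m\setminus J$ vanish. For $m<s\le n$ put
$$y_s=x_{ss},\qquad \xi_s=(x_{is}x_{sj})_{i,j\in J}.$$
The block $a$, the numbers $y_s$, and the matrices $\xi_s$ of rank at most one can all be prescribed independently. Replacing $s$ by $-s$ turns $(y_s,\xi_s)$ into $(-y_s,\xi_s^t)$. Hence
$$(q_2,\dots,q_D;\ \tau_1,\dots,\tau_D)=\sum_{s=m+1}^n w(y_s,\xi_s),$$
where
$$w(y,\xi)=\Bigl(\bigl(y^{r-2}(\xi+(-1)^r\xi^t)\bigr)_{r=2}^D;\ \bigl(2y^{2r}\bigr)_{r=1}^D\Bigr).$$

The vectors $w(y,\xi)$ span $W_2\oplus\dots\oplus W_D\oplus\mathbb C^D$. Indeed, their span contains the coefficients of the powers of $y$ in $w(y,0)$ and in $w(y,\xi)-w(y,0)$, and $\xi$ can be any matrix unit.

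Choose a basis among these vectors. Since $n$ is arbitrary, the sums above include all nonnegative integer combinations of this basis, and no nonzero polynomial vanishes on all of those. As $q_1=a$ is also arbitrary, our generators satisfy no relation. ∎

## 5. Proof of the theorem

**The homomorphism.** By Lemma 2,
$$\tfrac12(X+X^*)=\tfrac12(1+z)\,X .$$
The left side satisfies (S), because $*$ is a linear involution. The right side satisfies (R), because it is a central multiple of $X$.

Both relations pass to the $J\times J$ submatrix. For (S) this is clear. For (R), let $e=e^t$ be the diagonal idempotent of $J$, and multiply on both sides by $e_1e_2$. This element commutes with $P$, and $e_2Qe_1=e_1Qe_2=e_1e_2Qe_1e_2$ by (1). The result is (R) for the submatrix.

The coefficient of $u^{-r}$ in $X$ has degree at most $r$ and symbol $x^r$. The same holds for $X^*$, since $(-1)^r(x^r)^t=x^r$. By Lemma 1, both $X_J$ and $X^*_J$ are compatible with $\pi$. So (2) defines a homomorphism $\mathcal Y_J\to\mathcal A_J$, and the image of $S^{(r)}$ has symbol $p_r$.

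**Central elements.** We have $z=X^*_{11}(X_{11})^{-1}$. So Lemma 1 shows that $z$ is compatible with $\pi$ for $n\ge2$. Also
$$-\operatorname{tr}G(-u)=\sum_{r\ge0}\operatorname{tr}\bigl((\kappa-F)^r\bigr)\,u^{-r-1}.$$
By (6), the coefficient of $u^{-2r-1}$ in $z$, for $r\ge1$, is therefore an element of $\mathcal Z$ of degree $2r$ with symbol $\operatorname{tr}x^{2r}$. Sending a variable $\zeta_r$ to this element, we obtain a homomorphism
$$\Phi:\ \mathcal B=\mathbb C[\zeta_1,\zeta_2,\dots]\otimes\mathcal Y_J\longrightarrow\mathcal A_J .$$
It preserves filtrations if we set $\deg\zeta_r=2r$ and $\deg S^{(r)}_{ij}=r$.

**Bijectivity.** Put $S^{(0)}=1$, and $S^{(r)}=0$ for $r<0$. For all integers $r,s$, the coefficient of $u^{-r}v^{-s}$ in (R) shows that
$$[S_1^{(r+2)},S_2^{(s)}]-[S_1^{(r)},S_2^{(s+2)}]$$
has degree at most $r+s+1$. By induction on $r$, the commutator $[S_1^{(r)},S_2^{(s)}]$ has degree less than $r+s$. So $\operatorname{gr}\mathcal B$ is commutative. By (S), the symbol of $S^{(r)}$ satisfies the linear equations that define $W_r$.

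Let $\mathcal F$ be the polynomial algebra on the $\zeta_r$ and the coordinates of the spaces $W_r$, $r\ge1$. We have constructed homomorphisms
$$\mathcal F\twoheadrightarrow\operatorname{gr}\mathcal B\xrightarrow{\ \operatorname{gr}\Phi\ }\operatorname{gr}\mathcal A_J\hookrightarrow\mathcal P_J .$$
By Lemma 3 their composite is bijective. The first map is onto and the last is one-to-one, so all three are bijective. Hence $\Phi$ is an isomorphism. The case $J=\varnothing$ shows that $\Phi$ identifies $\mathbb C[\zeta_1,\zeta_2,\dots]$ with $\mathcal Z$. This proves the theorem. ∎

The bijectivity of the first map is the PBW theorem for $\mathcal Y_J$. Formula (2) is compatible with enlarging $J$, so the decomposition also passes to the union over all $J$, as in [MO, 4.18].

## 6. The remaining assertions of Molev and Olshanski

### 6.1. Their embedding

A highest vector of weight $\lambda$ is killed by the $F_{ij}$ with $i<j$, and $F_{ii}$ acts on it by $\lambda_i$. If $\lambda_n=-c$, it is killed by $\mathcal L_n$. So, in terms of eigenvalues of central elements, $\pi$ is the substitution $\lambda_n=-c$.

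Put $\rho_i=\tfrac12-\kappa_i$ and $l_i=\lambda_i+\rho_i$ for $i\ge1$. Using the Harish-Chandra isomorphism, [MO, 4.14] defines a central series $\chi_n(u)$ by its eigenvalues
$$
\frac{u+\rho_1-c+\frac12}{u+\rho_1+\frac12}\prod_{i=1}^n\frac{(u+\frac12)^2-l_i^2}{(u+\frac12)^2-(\rho_i-c)^2}
=\frac{u-h_n}{u-\kappa_0}\prod_{i=1}^n\frac{(u+\frac12)^2-l_i^2}{u^2-h_i^2}.\tag{9}
$$
The two sides agree because $(u+\frac12)^2-(\rho_i-c)^2=(u+h_i)(u-h_{i-1})$. The left side shows that $\pi(\chi_n)=\chi_{n-1}$, and that the coefficient of $u^{-r}$ has degree at most $r$. So $\chi=(\chi_n)$ has coefficients in $\mathcal Z$.

**Proposition 4** ([MO, Theorem 4.17]). *The theorem also holds with* (2) *replaced by $S(u)\mapsto\chi(u)X(u)_J$.*

*Proof.* Write $z_n$ for the series (6) of $\mathfrak g_n$, where $n\ge0$. If $I_{n-1}$ contains an index $i$, then $\pi(z_n)=z_{n-1}$, because $z=X^*_{ii}(X_{ii})^{-1}$.

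This equality also holds in the remaining case $N=2$. There $\pi(X_{11})=1$ by Lemma 1. Put $y=\pi(X_{-1,-1}(-u))$. The $(1,1)$ entry of $X^*=zX$ and formula (6) give, respectively,
$$(2u+\varepsilon)\pi(z_1)=2uy+\varepsilon,$$
$$(u+h_1)(2u+\varepsilon)\pi(z_1)=(u-h_1)(2u-\varepsilon)+2u(1+y).$$
Subtracting gives $(u+h_0)(2u+\varepsilon)\pi(z_1)=(u-h_0)(2u-\varepsilon)$, that is, $\pi(z_1)=z_0$.

Now put $\eta_n=z_n(u)\chi_n(-u)/\chi_n(u)$. Then $\pi(\eta_n)=\eta_{n-1}$ for every $c$. By (6) and the right side of (9), $\eta_n$ itself does not depend on $c$. Given $\lambda$, we may therefore choose $c=-\lambda_n$. This shows that the eigenvalue of $\eta_n$ at $\lambda$ equals that of $\eta_{n-1}$ at $(\lambda_1,\dots,\lambda_{n-1})$.

For $n=0$ there are two cases. Either $N=0$, $\kappa_0=-\varepsilon/2$ and $\operatorname{tr}G=0$, or $N=1$, $\kappa_0=0$ and $G=u^{-1}$. Both give $\eta_0=1$. Hence $\eta_n=1$ for all $n$, that is,
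$$z(u)=\chi(u)/\chi(-u).$$
(This is a form of the Perelomov–Popov formula.) It follows that
$$\chi X=g\cdot\tfrac12(X+X^*),\qquad g(u)=\frac{2\chi(u)\chi(-u)}{\chi(u)+\chi(-u)}.$$
The series $g$ is even, has constant term $1$, and has coefficients in $\mathcal Z$. Multiplication by $g^{\pm1}$ preserves (R) and (S). So $S\mapsto gS$ is a $\mathcal Z$-linear automorphism of $\mathcal Z\otimes\mathcal Y_J$. Composing it with $\Phi$ proves the proposition. ∎

### 6.2. The coideal realization

This clause of the Main Theorem concerns $\mathcal Y_J$ alone, and [MO] takes it from [MNO]. For completeness we give the standard argument, with Lemma 3 in place of the PBW theorem for the Yangian.

Put $R=u-v-P$ and $R'=u+v+Q$; these commute. Below, the subscripts $1$ and $2$ carry the arguments $u$ and $v$ respectively. The Yangian $\mathrm Y(\mathfrak{gl}_M)$ is generated by a $J\times J$ matrix $T(u)=1+O(u^{-1})$ subject to $RT_1T_2=T_2T_1R$. Its coproduct is $\Delta T_{ij}=\sum_aT_{ia}\otimes T_{aj}$. Put $\widetilde T(u)=T^t(-u)$.

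**Proposition 5.** *The assignment $S\mapsto T\widetilde T$ embeds $\mathcal Y_J$ in $\mathrm Y(\mathfrak{gl}_M)$ as a left coideal subalgebra.*

*Proof.* Partial transposition of the defining relation gives
$$\widetilde T_1R'T_2=T_2R'\widetilde T_1,\qquad T_1R'\widetilde T_2=\widetilde T_2R'T_1,\qquad R\widetilde T_1\widetilde T_2=\widetilde T_2\widetilde T_1R.$$
So $S=T\widetilde T$ satisfies (R):
$$RT_1\widetilde T_1R'T_2\widetilde T_2=RT_1T_2R'\widetilde T_1\widetilde T_2=T_2T_1R'\widetilde T_2\widetilde T_1R=T_2\widetilde T_2R'T_1\widetilde T_1R.$$

Next set $v=-u$ in the defining relation and multiply by $Q$ on the right. By (1) this gives
$$2uS(u)-\varepsilon S^t(u)=(2u-\varepsilon)S^t(-u).$$
Transposing and replacing $u$ by $-u$ yields (S). The image of $\mathcal Y_J$ is a left coideal because
$$\Delta S_{ij}=\sum_{a,b}T_{ia}\widetilde T_{bj}\otimes S_{ab}.$$

For injectivity, put $A=u-E_1$ and $B=v-E_2$. Then $[A+P,B]=0$ and (8c) holds, so
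$$BA(\alpha+P)=\alpha B(A+P)+BPB=(\alpha+P)AB.$$
Inverting shows that $T(u)\mapsto\bigl((1-E/u)^{-1}\bigr)_J$ defines a homomorphism $\mathrm Y(\mathfrak{gl}_M)\to U(\mathfrak{gl}_N)$ for each $n\ge m$.

Take symbols and restrict them to matrices with $x^t=-x$. Both $T$ and $\widetilde T$ become $1+\sum_{r\ge1}p_ru^{-r}$. So $S^{(r)}$ becomes
$$2p_r+\sum_{0<k<r}p_kp_{r-k}.$$
By Lemma 3 and triangularity, the coordinates of these $W_r$-valued functions are algebraically independent in $\mathcal P_J$. The resulting map $\operatorname{gr}\mathcal Y_J\to\mathcal P_J$ is therefore injective. It kills the symbol of any element in the kernel of $\mathcal Y_J\to\mathrm Y(\mathfrak{gl}_M)$, so that kernel is zero. ∎
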